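\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

\title[Unbounded enstrophy for the midpoint rule]{On the unbounded growth of enstrophy in the implicit midpoint rule for the steadily forced Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

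\begin{document}

\begin{abstract}
The enstrophy of a two-dimensional viscous flow driven by a steady force stays bounded for all time. It is shown here that the implicit midpoint rule does not inherit this property, however small the time step. We construct a smooth, compactly supported, time-independent force in a disk with a no-slip wall, together with an open set of symmetric initial data, for which the enstrophy of the discrete solution tends to infinity for every time step in a residual subset of an interval $(0,\tau_0)$. This settles a question of P{\l}ociniczak. The known counterexamples are linear and place the resonant frequency in the force. In ours, the resonance is generated by the nonlinear term along a stable rotating wave.
\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} \textit{Navier--Stokes equations, implicit midpoint rule, Crank--Nicolson scheme, long-time stability, rotating waves, Hopf bifurcation}}

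\section{Introduction}\label{sect:intro}

The scheme of J.~Crank and P.~Nicolson \cite{CN} dates from 1947. Its one-leg form, the implicit midpoint rule, remains a standard integrator for incompressible flow, because it is of second order and reproduces the energy balance without numerical dissipation \cite{HR,SA}. Simulations of turbulence run far beyond the times on which error estimates are informative. It is therefore important to know whether a scheme obeys the uniform-in-time bounds on which the long-time theory of the equations rests.

We consider the two-dimensional (2D) Navier--Stokes equations (NSE) in a smooth bounded domain with the no-slip condition, written in functional form as
\begin{equation}\label{eq:nse}
\frac{du}{dt}+\nu Au+B(u,u)=f .
\end{equation}
Here $P$ is the Leray projection, $A=-P\Delta$ and $B(u,v)=P(u\cdot\nabla v)$. As usual, $H$ is the range of $P$ in $L^2$ and $V=H\cap H^1_0$. If $f$ is bounded in $H$, every solution with datum in $V$ has bounded enstrophy, that is, $\sup_t\|\nabla u(t)\|_{L^2}<\infty$ \cite{Temam}. The \emph{implicit midpoint rule} with step $\tau$ is
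\begin{equation}\label{eq:mid}
\frac{u^{n+1}-u^n}{\tau}+\nu Aw^n+B(w^n,w^n)=f,\qquad w^n=\frac{u^n+u^{n+1}}2 .
\end{equation}
We call $u^n$ the nodes and $w^n$ the stages. The problem is to decide whether
\begin{equation}\label{eq:question}
\sup_{n\ge0}\|\nabla u^n\|_{L^2}<\infty\quad\text{for all sufficiently small }\tau .
\end{equation}

For the implicit Euler scheme, \eqref{eq:question} was proved by F.~Tone and D.~Wirosoetisno \cite{TW}. For the Crank--Nicolson scheme, Tone \cite{Tone} obtained it after spatial discretization, under a relation between the time step and the mesh size. Barrio Sanchez, Trenchea and Pei proved it for the one-leg methods with weight strictly between $1/2$ and $1$, and asked about the weight $1/2$, which is \eqref{eq:mid} (see \cite[Section~1]{Pl}).

Recently, {\L}.~P{\l}ociniczak \cite{Pl} proved that the stages stay bounded in $V$ for small steps, but that \eqref{eq:question} can fail when the force depends on time. His example is a circular flow in a disk, for which $B$ vanishes, and the force contains the frequency $\pi/\tau$ for a sequence of steps $\tau\to0$. No such example exists with a steady force, since a steady force can be removed from a linear problem by subtracting the steady state. He therefore asked whether \eqref{eq:question} holds for the nonlinear scheme with a time-independent force. We show that it does not. In a disk, let $V_N$ denote the space of fields in $V$ that are symmetric under the rotation by $2\pi/N$.

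\begin{Thm}\label{thm:main}
Let the domain be a disk and let $\nu>0$. There exist a time-independent, divergence-free force $f\in C_c^\infty$, an integer $N$, a nonempty open subset $\mathcal O$ of $V_N$, a number $\tau_0>0$, and a dense $G_\delta$ set $\mathcal T\subset(0,\tau_0)$ with the following properties. For all $u^0\in\mathcal O$ and $\tau\in(0,\tau_0)$, the scheme \eqref{eq:mid} has a unique solution in $V$, and its stages are bounded in $V$. However,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\|\nabla u^n\|_{L^2}=\infty\qquad\text{for all }u^0\in\mathcal O\text{ and }\tau\in\mathcal T .
\end{equation}
\end{Thm}

Neither the force nor the datum depends on $\tau$, and $\mathcal O$ contains smooth compactly supported fields. Thus no upper bound on the time step restores \eqref{eq:question}, and neither does a compatibility condition on the data at the wall.

The mechanism is easy to describe. Suppose that the discrete flow turns rigidly through an angle $\theta$ at each step. If $m\theta$ is an odd multiple of $\pi$, the $m$th angular harmonic of $u^n$ changes sign at each step. It is then absent from $w^n$, and so it escapes the viscous term. By \eqref{eq:mid}, this harmonic equals that of $\frac\tau2B(w^n,w^n)$. But the Leray projection does not respect the no-slip condition, so the harmonic should slip along the wall. Solutions that approach such a flow must then develop an ever thinner boundary layer.

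Two difficulties stand between this heuristic and a proof. The first is that $m\to\infty$ as $\tau\to0$. The slip is smaller than any power of $\tau$, and it is a sum of many interactions with no evident sign. It has to be nonzero at all resonances for a single force, and the rotating flow has to be stable. The second is that the scheme has no spectral gap, because its Stokes multipliers accumulate at $-1$. The usual theory of attracting periodic orbits therefore does not apply.

After the preliminaries of Section~\ref{sect:prelim}, we treat the second difficulty in Section~\ref{sect:growth} by an $\ell^2$ estimate for the stages. There we also reduce Theorem~\ref{thm:main} to the existence of a suitable Hopf bifurcation from a circular flow. That flow is constructed in Section~\ref{sect:profile}. The main device is to verify the nondegeneracy conditions at \emph{rough} velocity profiles, where one hypothetical degeneracy forces infinitely many further identities. Analyticity then transfers the conclusions to smooth profiles.

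\section{Mathematical Preliminaries}\label{sect:prelim}

By scaling, we take $\nu=1$ and let the disk have radius $2N$, where $N\ge2$ will be chosen later. Unless stated otherwise, all spaces consist of fields symmetric under the rotation by $2\pi/N$, and integrals are taken over one sector. Put $\beta=1/N$, and write the radius as $Ne^{\beta\xi}$ and the polar angle as $\beta\vartheta$. The metric becomes
\[
\varrho\,(d\xi^2+d\vartheta^2),\qquad \varrho=e^{2\beta\xi},\quad \xi<N\log2,\quad\vartheta\in\mathbb R/2\pi\mathbb Z .
\]
In Section~\ref{sect:profile} we also allow $\beta=0$, which means the flat cylinder $\xi\in\mathbb R$.

The norms of $H$ and $V$ are $|\cdot|$ and $\|\cdot\|$. The pairing $\langle v,w\rangle=\int v\cdot w$ is extended \emph{bilinearly} to complex fields, and the superscript $t$ denotes transposition. We write $DB(u)v=B(u,v)+B(v,u)$, and recall the standard estimates
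\begin{equation}\label{est:B}
\|B(v,v)\|_{V'}\le C|v|\|v\|,\qquad |A^{-1/4}B(v,w)|\le C\|v\|\|w\| .
\end{equation}
For $u\in D(A^{3/4})$, the operator $DB(u)$ maps $V\to H$ and $H\to V'$, with norm at most $C|A^{3/4}u|$.

Let $R_\alpha=e^{\alpha J}$ be the action of the rotation $\vartheta\mapsto\vartheta+\alpha$ on vector fields. A field has \emph{wavenumber} $p\in\mathbb Z$ if $Jv=ipv$. By a \emph{mode} we mean an element of a fixed orthonormal basis of common eigenvectors of $A$ and $J$. Its eigenvalues $\la$ and $ip$ satisfy $p^2\le C\la$. We let $P_M$ be the projection onto the modes with $\la\le M$.

Set $S=(I+\frac\tau2A)^{-1}$, $Q=2S-I$, and
\[
k_0=\tfrac\tau2S,\qquad k_j=\tau S^2Q^{j-1}\quad(j\ge1).
\]
With $F^n=f-B(w^n,w^n)$, the scheme \eqref{eq:mid} is equivalent to
\begin{equation}\label{eq:duhamel}
w^n=SQ^nu^0+\sum_{j=0}^nk_jF^{n-j},\qquad u^n=w^n-\tfrac\tau2(F^n-Aw^n).
\end{equation}

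\begin{Lem}\label{lem:kernel}
Uniformly in $0<\tau\le1$, on each mode one has $|k_j|\le\tau$ and
\[
\sum_j|k_j|\le\frac2\la,\quad \sum_jj\tau|k_j|\le C,\quad\sum_j(j\tau)^2|k_j|\le C(\la),\quad \tau\sum_{n\ge0}|SQ^n|^2=\frac1{2\la}.
\]
Moreover, $\|A^{3/4}k_0\|_{H\to H}\le C\tau^{1/4}$ and $\sum_j\|A^{3/4}(I-P_M)k_j\|_{H\to H}\le CM^{-1/4}$.
\end{Lem}

\begin{proof}
The sums are geometric series, with $1-|Q|=2S\min(1,\tau\la/2)$ and $1-Q^2=2\tau\la S^2$. The bound on $A^{3/4}k_0$ is immediate. On an interval $\Lambda\le\la\le2\Lambda$, the maximum of $|Q|$ is attained at an endpoint, so $|k_j(\la)|\le4|k_j(\Lambda)|+4|k_j(2\Lambda)|$. Summing over $j$ and over dyadic $\Lambda\ge M$ gives the last bound.
\end{proof}

For an angle $\theta>0$ and a speed $c>0$, we always put $\tau=\theta/c$. For $\Re s\ge0$, define
\begin{equation}\label{def:Gamma}
\Gamma_{\theta,c}(s)=\sum_{j\ge0}e^{-j\tau s}k_jR_{-j\theta}=\Big(\la+\frac2\tau\tanh\frac{\tau(s+ipc)}2\Big)^{-1},\qquad \Gamma_{0,c}(s)=(\la+s+ipc)^{-1}.
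\end{equation}
The scalar expressions give the action on a mode, and the value at a pole of $\tanh$ is zero. These multipliers are bounded by $1/\la$. Their convergence on each mode therefore implies convergence in operator norm, both from $V'$ to $H$ and from $D(A^{-1/4})$ to $V$.

We call $\theta\in(0,\pi)$ \emph{resonant of order $m$} if $\theta=\pi a/m$ with $a$ odd and prime to $m$. In that case $m\ge2$, and $m$ is the least positive wavenumber annihilated by $\Gamma_{\theta,c}(0)$. The resonant angles form a countable dense set.

To measure slip we use the harmonic polynomial $h_m=e^{m(\xi-i\vartheta)}$ and the form
\[
\Xi_m(v,w)=-\langle v\cdot\nabla w,\nabla^\perp h_m\rangle ,
\]
which is continuous on $V\times V$. For $v,w\in D(A)$, it equals $\int h_m\curl B(v,w)$. On the other hand, $\int h_m\curl g=0$ for every $g\in V$, because $\nabla^\perp h_m$ is a gradient. Hence, for $W\in D(A)$,
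\begin{equation}\label{eq:slip}
\Xi_m(W,W)\ne0\quad\Longrightarrow\quad\text{the component of $B(W,W)$ of wavenumber $m$ is not in $V$.}
\end{equation}

Finally, a \emph{profile} is a real, compactly supported $C^2$ function $\Om(\xi)$. It defines the circular flow $U=\Om\,\partial_\vartheta$, which is a steady solution of \eqref{eq:nse} with force $AU$. The linearization $L=L_\Om=A+DB(U)$ preserves wavenumbers and coincides with $A$ on wavenumber $0$. With this sign convention, stable eigenvalues have positive real part.

\section{Unbounded Growth of the Enstrophy}\label{sect:growth}

We prove Theorem~\ref{thm:main} in two steps. The first provides a stable rotating wave $R_{c_0t}W_0$ of \eqref{eq:nse}, along with its discrete counterparts $w^n=R_{n\theta}W_\theta$.

\begin{Prop}\label{prop:waves}
There exist $N$, a smooth compactly supported circular force $f$, and a continuous family $(W_\theta,c_\theta)\in V\times(0,\infty)$, $0\le\theta<\theta_0<\pi$, satisfying
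\begin{equation}\label{eq:wave}
W_\theta=\Gamma_{\theta,c_\theta}(0)F_\theta,\qquad F_\theta:=f-B(W_\theta,W_\theta),
\end{equation}
such that:
\begin{enumerate}
\item[(i)] $0$ is an algebraically simple eigenvalue of $\cL=c_0J+A+DB(W_0)$, with eigenvector $JW_0$, and all other eigenvalues have positive real part;
\item[(ii)] $\Xi_m(W_\theta,W_\theta)\neq0$ whenever $\theta$ is resonant of order $m$;
\item[(iii)] the map $\theta\mapsto\theta/c_\theta$ is injective.
\end{enumerate}
\end{Prop}

The second step shows that the discrete waves attract the stages, in a neighborhood that does not shrink with the time step.

\begin{Prop}\label{prop:attract}
There is a ball $\mathcal O\subset V$ centered at $W_0$ such that the following holds for all small $\theta>0$. For $\tau=\theta/c_\theta$ and $u^0\in\mathcal O$, the scheme \eqref{eq:mid} has a solution with
\[
w^n=R_{\alpha_n}(W_\theta+y^n),\qquad\alpha_n\in\mathbb R,\qquad \sup_n\|y^n\|\le1,\qquad\sum_n|y^n|^2<\infty .
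\]
\end{Prop}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that another stage, not necessarily symmetric, issues from the node $u^n$. By \eqref{est:B}, its difference $d$ from $w^n$ satisfies $\frac2\tau|d|^2+\|d\|^2\le C\|w^n\||d|\|d\|$. Hence $d=0$ for small $\tau$. Decrease $\theta_0$ so that this and Proposition~\ref{prop:attract} hold for $\theta<\theta_0$.

Let $X_\theta=W_\theta-\frac\tau2(F_\theta-AW_\theta)$. If $\theta$ is resonant of order $m$, then $W_\theta$ has no component of wavenumber $m$, by \eqref{eq:wave}. The corresponding component of $X_\theta$ is thus that of $\frac\tau2B(W_\theta,W_\theta)$. By (ii) and \eqref{eq:slip}, $X_\theta\notin V$.

The map $\theta\mapsto X_\theta$ is continuous into $V'$, and closed balls of $V$ are closed in $V'$. Hence $\{\theta:X_\theta\notin V\}$ is a dense $G_\delta$ subset of $(0,\theta_0)$. By (iii), $\theta\mapsto\tau$ is a homeomorphism onto an interval $(0,\tau_0)$. Let $\mathcal T$ be the image of this subset.

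By \eqref{eq:duhamel} and Proposition~\ref{prop:attract}, $R_{-\alpha_n}u^n\to X_\theta$ in $D(A)'$. If a subsequence of $u^n$ were bounded in $V$, we would have $X_\theta\in V$. This proves \eqref{eq:main}.
\end{proof}

The waves will come from a Hopf bifurcation. Suppose that a profile $\Om$ satisfies the following condition.
\begin{enumerate}
\item[(H)] For some $\om>0$, the number $-i\om$ is an algebraically simple eigenvalue of $L$, with an eigenvector $e$ of wavenumber $1$. All eigenvalues other than $\pm i\om$ have positive real part.
\end{enumerate}
Let $e^*$ be the corresponding eigenvector of $L^t$. The Landau coefficient $\ell$ is defined by
\begin{equation}\label{def:landau}
\begin{gathered}
Av_0=-DB(e)\bar e,\qquad (L+2i\om)v_2=-B(e,e),\\
\mathfrak n=DB(v_0)e+DB(v_2)\bar e,\qquad \ell=\langle\mathfrak n,e^*\rangle/\langle e,e^*\rangle .
\end{gathered}
\end{equation}
If $\theta$ is resonant of order $m$, put $\sigma_j=\tan(j\theta/2)/\tan(\theta/2)$. Starting from $e_1=e$, define $e_2,\dots,e_{m-1}$ and $T_\theta$ by
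\begin{equation}\label{def:T}
(L+i\sigma_j\om)e_j=-\sum_{a+b=j}B(e_a,e_b)\quad(1\le j<m),\qquad T_\theta=\sum_{a+b=m}\Xi_m(e_a,e_b).
\end{equation}
The sums run over $a,b\ge1$, and $e_j$ has wavenumber $j$. The following result is proved in Section~\ref{sect:profile}.

\begin{Prop}\label{prop:profile}
For some $N$ there are smooth profiles $\Om$ and $\Om_1$ with the following properties. The profile $\Om$ satisfies {\rm(H)}, $\Re\ell>0$, and $T_\theta\ne0$ for every resonant $\theta$. The eigenvalue $\la(\mu)$ of $L_{\Om+\mu\Om_1}$ that continues $-i\om$ satisfies $\Re\la'(0)\ne0$.
\end{Prop}

\begin{proof}[Proof of Proposition~\ref{prop:waves}]
Let $U_\mu$ be the flow with profile $\Om+\mu\Om_1$, and normalize $\langle e,e^*\rangle=1$. Take $f=AU_\mu$ and seek $W=U_\mu+\eps v$, with $v$ real and $\langle v,e^*\rangle=1$. Then \eqref{eq:wave} becomes
\begin{equation}\label{eq:bif}
v+\Gamma_{\theta,c}(0)\big(DB(U_\mu)v+\eps B(v,v)\big)=0 .
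\end{equation}
The multiplier $(\la+\frac{2ic}\theta\tan\frac{p\theta}2)^{-1}$ is holomorphic and bounded by $2/\la$ for complex $c$ near $\om$. Thus \eqref{eq:bif} is analytic in $(v,c,\mu,\eps)$, and it depends continuously on $\theta\ge0$, as do its derivatives.

At $\eps=\theta=0$, it has the solution $(v,c,\mu)=(e+\bar e,\om,0)$. The derivative in $(v,c,\mu)$ is invertible there, by (H) and $\Re\la'(0)\ne0$. The implicit function theorem gives a solution for all small $\eps$ and $\theta$, analytic in $\eps$ and continuous in $\theta$ together with its $\eps$-derivative. At $\eps=0$, this solution is $v=e+\bar e$, $\mu=0$, with $\frac{2c}\theta\tan\frac\theta2=\om$.

Let $\theta$ be resonant of order $m$, and expand $\eps v$ in powers of $\eps$. By induction on \eqref{eq:bif}, the coefficient of $\eps^j$ contains only wavenumbers $|p|\le j$. Corrections to $c$ and $\mu$ multiply earlier coefficients, so they do not affect its component of wavenumber $j$. For $j<m$, that component is therefore $e_j$. Since $v$ has no component of wavenumber $m$, the terms of $\Xi_m(W,W)$ containing $U_\mu$ vanish. Hence
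\[
\Xi_m(W,W)=\eps^mT_\theta+O(\eps^{m+1}).
\]
This analytic function of $\eps$ has at most countably many zeros. Let $\mathcal Z$ be the countable set of the values of $\mu(\eps,\theta)$ at these zeros, for all resonant $\theta$.

For $\theta=0$ we have the classical bifurcation of rotating waves \cite{HI}, whose equation on the center manifold is $\dot z=-\la(\mu)z-\ell|z|^2z+\cdots$. Thus $\mu(\eps,0)=-\eps^2\Re\ell/\Re\la'(0)+O(\eps^3)$. Moreover, the two eigenvalues of $\cL$ near zero are $0$ and $2\eps^2\Re\ell+O(\eps^3)$. The others have positive real part by (H).

Fix a small $\eps_*>0$, so that (i) holds near $\eps_*$ and $\partial_\eps\mu(\eps_*,0)\neq0$. Choose $\mu_*\notin\mathcal Z$ close to $\mu(\eps_*,0)$. For small $\theta$, the equation $\mu(\eps,\theta)=\mu_*$ determines $\eps$ as a continuous function of $\theta$. With $f=AU_{\mu_*}$, we obtain \eqref{eq:wave}, (i) and (ii).

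Bootstrapping \eqref{eq:wave} bounds $W_\theta$ in $D(A)$, and hence $JW_\theta$ in $V$. Then $JF_\theta=-DB(W_\theta)JW_\theta$ is bounded in $H$, so $JW_\theta=\Gamma_{\theta,c_\theta}(0)JF_\theta$ is bounded in $D(A)$. By interpolation,
\begin{equation}\label{eq:cont}
\theta\mapsto(W_\theta,F_\theta,JF_\theta)\in D(A^{3/4})\times H\times H\quad\text{is continuous.}
\end{equation}

If (iii) failed for every $\theta_0$, there would be pairs $\theta\ne\theta'$ tending to zero that share the same $\tau$. Put $y=(W_\theta-W_{\theta'})/(c_\theta-c_{\theta'})$. Then $\Im\langle y,e^*\rangle=0$ and
\[
y+\Gamma_{\theta,c_\theta}(0)\,DB\big(\tfrac12(W_\theta+W_{\theta'})\big)y=\frac{\Gamma_{\theta,c_\theta}(0)-\Gamma_{\theta',c_{\theta'}}(0)}{c_\theta-c_{\theta'}}F_{\theta'} .
\]
By Lemma~\ref{lem:kernel}, the multiplier on the right is bounded by $C|p|$. It tends to $-ip(\la+ipc_0)^{-2}$ on each mode. So the right side tends to $-\Gamma_{0,c_0}(0)JW_0$ in $H$.

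If $y$ stays bounded in $H$, a limit point solves $\cL y=-JW_0$, which contradicts (i). Otherwise, by compactness, $y/|y|$ has a limit point that is a nonzero multiple of $JW_0$. This is impossible because $\Im\langle JW_0,e^*\rangle=\eps\ne0$.
\end{proof}

To prove Proposition~\ref{prop:attract}, we let the frame of reference follow the solution. This is in the spirit of the freezing method for relative equilibria \cite{BT}.

\begin{proof}[Proof of Proposition~\ref{prop:attract}]
We drop the index $\theta$, and write $K=DB(W)$ and $\|y\|_2^2=\tau\sum_n|y^n|^2$. All constants are independent of small $\theta$. By (i), there is a real functional $\zeta$ on $H$ with $\zeta\circ\cL=0$ and $\zeta(JW_0)=1$. The spectrum of $\cL+JW_0\otimes\zeta$ lies in the open right half-plane.

We seek $w^n=R_{\alpha_n}(W+y^n)$, with $y^n=0$ for $n<0$ and
\[
\alpha_0=0,\qquad\alpha_{n+1}=\alpha_n+\theta+\tau b_n,\qquad b_n=\zeta(y^n).
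\]
Define $(\cK_by)^n=\sum_{j\ge0}k_jR_{\alpha_{n-j}-\alpha_n}y^{n-j}$. We regard $F$ as a constant sequence on $\mathbb Z$, so that $\cK_0F=W$. With $X=W-\frac\tau2(F-AW)$, we have $\sum_{j>n}k_jR_{(n-j)\theta}F=SQ^nX$. Hence \eqref{eq:duhamel} becomes
\begin{equation}\label{eq:y}
y=(\cK_b-\cK_0)F-\cK_b\big(Ky+B(y,y)\big)+g,\qquad g^n=R_{-\alpha_n}SQ^n(u^0-X),
\end{equation}
for $n\ge0$. Since $F-AW$ is bounded in $H$, Lemma~\ref{lem:kernel} gives
\begin{equation}\label{est:g}
\|g\|_2+\sup_n\|g^n\|\le C\delta,\qquad\delta:=\|u^0-W\|+\tau^{1/4}.
\end{equation}

\emph{The linear part.} Put $x_{n,j}=\alpha_{n-j}-\alpha_n+j\theta=-\tau\sum_{i=1}^jb_{n-i}$ and $(\mathcal Db)^n=\sum_jx_{n,j}k_jR_{-j\theta}JF$. Then $\mathcal My:=y+\cK_0Ky-\mathcal D\zeta(y)$ is a causal convolution. On the half-strip $\Re s>0$, $|\Im s|\le\pi/\tau$, its symbol is
\[
\mathcal M(s)=I+\Gamma(s)K-\frac{\tau(\Gamma(s)-\Gamma(0))}{e^{\tau s}-1}JF\otimes\zeta .
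\]
Write $\Gamma_0=\Gamma_{0,c_0}$. By Lemma~\ref{lem:kernel}, the quotient is uniformly bounded. On each mode, as $\theta\to0$, $\Gamma(s)$ tends to $\Gamma_0(s)$ and the quotient tends to $-\Gamma_0(s)\Gamma_0(0)$. This convergence is uniform on the half-strip: it is uniform for bounded $s$, and by \eqref{def:Gamma} all four quantities are small when $|s|$ is large and $\tau$ is small. In view of \eqref{eq:cont}, $\mathcal M(s)$ is therefore uniformly close, in the operator norm of $H$, to
\[
\Gamma_0(s)\,(s+\cL+JW_0\otimes\zeta).
\]
This operator is invertible for $\Re s\ge0$ and tends to $I$ as $|s|\to\infty$. Hence $\mathcal M(s)^{-1}$ is a uniformly bounded holomorphic function of $e^{-\tau s}$ in the unit disk. By Plancherel's theorem, $\|y\|_2\le C_0\|\mathcal My\|_2$. By causality, the same bound holds with both sums restricted to any initial segment of indices.

\emph{The remainder.} Suppose that \eqref{eq:y} and $\|y^j\|\le\eta$ hold for $j<n$, and restrict $\|\cdot\|_2$ to these indices. We have
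\[
\mathcal My=\big[(\cK_b-\cK_0)F-\mathcal Db\big]-(\cK_b-\cK_0)Ky-\cK_bB(y,y)+g ,
\]
along with $|x_{\cdot,j}|\le C\eta j\tau$ and $\|x_{\cdot,j}\|_2\le Cj\tau\|y\|_2$. We estimate mode by mode, using Lemma~\ref{lem:kernel}.

Since $|e^{ix}-1-ix|\le|x|\min(2,|x|)$, the bracket has norm at most
\[
C\|y\|_2\Big(\sum_{\text{modes}}|(JF)_{\text{mode}}|^2\min\big(1,C(\la)\eta\big)^2\Big)^{1/2}.
\]
By \eqref{eq:cont}, the last factor tends to zero with $\eta$, uniformly in $\theta$. Next, the norm of $\cK_b-\cK_0$ from $\ell^2(V')$ to $\ell^2(H)$ is at most $C\sup_\la\min(\la^{-1/2},\la\eta)\le C\eta^{1/3}$. Finally, $\|\cK_bB(y,y)\|_2\le C\eta\|y\|_2$ by \eqref{est:B}.

Fix $\eta\le1$ so small that these three terms add up to at most $\|y\|_2/(2C_0)$. Then
\begin{equation}\label{est:l2}
\|y\|_2\le2C_0\|g\|_2\le C\delta .
\end{equation}

\emph{The induction.} The angle $\alpha_n$ is already determined by the earlier steps. At time $n$, equation \eqref{eq:y} reads
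\begin{equation}\label{eq:step}
y^n=z-k_0\big(Ky^n+B(y^n,y^n)\big),
\end{equation}
where $z$ collects the known terms. Lemma~\ref{lem:kernel} and \eqref{est:B} give $\|(I-P_M)(z-g^n)\|\le CM^{-1/4}$. For the low modes, we use $|x_{n,j}|\le C(j\tau)^{1/2}\|y\|_2$, the bound $\sum_j|k_j|^2\le C\tau$, and the Cauchy--Schwarz inequality. These give $\|P_M(z-g^n)\|\le C_M\|y\|_2$. By \eqref{est:g} and \eqref{est:l2},
\[
\|z\|\le CM^{-1/4}+C_M\delta\le\eta/2,
\]
provided that $M$ is first chosen large and $\delta$ is then small.

Since $\|A^{3/4}k_0\|_{H\to H}\le C\tau^{1/4}$, the right side of \eqref{eq:step} is a contraction of the ball $\|y^n\|\le\eta$ for small $\tau$. This closes the induction, so \eqref{est:l2} holds for all $n$. The smallness of $\delta$ is ensured by taking $\theta$ small and $u^0$ in a fixed small ball around $W_0$.
\end{proof}

\section{Construction of the Profile}\label{sect:profile}

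It remains to prove Proposition~\ref{prop:profile}. We first derive the identities that rule out degeneracies. We then produce a Jordan block on the imaginary axis. Near such a block the Landau coefficient has a pole, and this allows us to select its sign.

\subsection{Rough profiles}
Primes denote derivatives in $\xi$, and $D=\partial_\xi^2-p^2$ on functions of wavenumber $p$. For $v=\nabla^\perp(\psi e^{ip\vartheta})$, the equation $(L+\la)v=g$ reads
\begin{equation}\label{eq:OS}
D(\varrho^{-1}D\psi)=(\la+ip\Om)D\psi-ip(\Om''+2\beta\Om')\psi+G,
\end{equation}
where $Ge^{ip\vartheta}=-\varrho\curl g$. A field $v^*=\nabla^\perp(\phi e^{-ip\vartheta})$ is said to have \emph{index} $p$. For such a field, the transposed equation is
\begin{equation}\label{eq:adj}
D(\varrho^{-1}D\phi)=(\la+ip\Om)D\phi+2ip\Om'\chi+G^*,\qquad\chi:=\phi'-\beta\phi .
\end{equation}

Functions $\psi$ and $\tilde\psi$ of wavenumbers $a$ and $\tilde a$ interact through
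\[
\cN(\psi,\tilde\psi)=i\tilde a\,\psi'\varrho^{-1}D\tilde\psi-ia\,\psi(\varrho^{-1}D\tilde\psi)' .
\]
Let $\cN^t(\psi,\phi)$ be the transpose of $\tilde\psi\mapsto\cN(\psi,\tilde\psi)+\cN(\tilde\psi,\psi)$, applied to a function $\phi$ of index $b=a+\tilde a$. Integration by parts gives
\begin{equation}\label{eq:Nt}
\varrho\,\cN^t(\psi,\phi)=i\big[2b\,\chi\psi''+(b+2a)\chi'\psi'+a\,\chi''\psi\big]+\cdots,
\end{equation}
where the dots stand for a constant-coefficient combination of $\chi'\psi$, $\chi\psi'$, $\phi\psi'$, $\chi\psi$ and $\phi\psi$.

We consider finite families of $C^4$ solutions $\psi_j$ of \eqref{eq:OS} and $\phi_j$ of \eqref{eq:adj}, together with their complex conjugates. Each has its own parameters $p_j$ and $\la_j$. Every source $G$ is a linear combination of terms $D\psi_j$ and $\cN(\psi_j,\psi_k)$. Every source $G^*$ is a linear combination of terms $D\phi_j$, $\cN^t(\psi_j,\phi_k)$ and $\cN^t(\psi_j,h)$, with $h$ smooth. A source is called \emph{linear} if it contains no $\cN$ or $\cN^t$. All the families below are triangular, so their weak solutions are automatically $C^4$.

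A profile is \emph{rough} on an open interval $I$ if $\ga:=\Om''$ is $C^1$ on no subinterval of $I$. This property is preserved when a $C^3$ function is added to $\Om$. We use it through the following rule, valid on any subinterval:
\begin{equation}\label{eq:rule}
g\in C^1\ \text{ and }\ \ga g\in C^1\qquad\Longrightarrow\qquad g=0 .
\end{equation}
The idea is related to the fact that generic controls have controllable linearizations \cite{Sontag,Coron}, with $\xi$ as the time and $\ga$ as the control. Throughout this subsection, $\Om$ is rough on $I$, and we work on $I$.

Put $\ka=ip\varrho$ and $\cE=C^1+\ga C^4$. Differentiating \eqref{eq:OS} and \eqref{eq:adj} in the sense of distributions, we find that $\phi\in C^5$ and
\begin{equation}\label{eq:table}
\begin{aligned}
\psi^{(4)}&\in-\ka\ga\psi+C^1, &\qquad \psi^{(5)}&\in-\ka\ga'\psi-\ka\ga\psi'+\cE,\\
\chi^{(4)}&\in2\ka\ga\chi+C^1, & \chi^{(5)}&\in2\ka\ga'\chi+5\ka\ga\chi'+\cE .
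\end{aligned}
\end{equation}
Indeed, modulo $C^2$, the source $G$ is a combination of the $\psi_j'''$ with $C^4$ coefficients, so $G'\in\cE$. Modulo $C^3$, the source $G^*$ is such a combination of the $\psi_j''$ and $\chi_j''$, so $(G^*)''\in\cE$. The coefficient $5=4+1$ comes from $(2\ka\Om'\chi)''$ and $(\ka\Om D\phi)''$, since $D\phi=\chi'+\beta\chi+(\beta^2-p^2)\phi$.

For linear sources, the same computation identifies the two remainders in $\cE$. Modulo $C^1$, they are
\begin{equation}\label{eq:table2}
c_1\ka\ga\psi\qquad\text{and}\qquad\ka\ga\big(c_2\chi+(\beta^2-p^2)\phi\big),
\end{equation}
where $c_1$ and $c_2$ depend only on $\beta$.

Every degeneracy we must exclude leads to a relation of the form
\begin{equation}\label{eq:stat}
\Re\sum_j\big\langle DB(\dot\Om\,\partial_\vartheta)v_j,v_j^*\big\rangle=0\qquad\text{for all real }\dot\Om\in C_c^\infty(I),
\end{equation}
where $v_j$ has wavenumber $p_j\ge0$ and $v_j^*$ has index $p_j$. The next lemma separates the wavenumbers in this relation.

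\begin{Lem}\label{lem:separate}
If \eqref{eq:stat} holds, then $\sum_{p_j=p}\chi_j\psi_j=0$ on $I$ for every $p>0$. If the sources are linear, then also $\sum_{p_j=p}\chi_j\psi_j'=0$.
\end{Lem}

\begin{proof}
Adjoin the conjugate pairs, which have wavenumbers $-p_j$, and suppress the index $j$. After integration by parts, \eqref{eq:stat} becomes
\[
\sum p\,\big[2\chi\psi'+\chi'\psi-\beta\chi\psi+(p^2-\beta^2)\phi\psi\big]=0 .
\]
By \eqref{eq:table},
\begin{align*}
(\chi\psi')^{(4)}&\in-\ka\ga'\chi\psi+\ka\ga(\chi\psi'-4\chi'\psi)+\cE,\\
(\chi'\psi)^{(4)}&\in2\ka\ga'\chi\psi+\ka\ga(8\chi\psi'+4\chi'\psi)+\cE .
\end{align*}
Differentiate the identity four times. The terms in $\ga'$ cancel, and \eqref{eq:rule} gives
\[
\sum p^2(10\chi\psi'-4\chi'\psi)\in C^4 .
\]
The third derivative of this sum lies in $-18\ga\sum p^2\ka\chi\psi+C^1$. Hence $\sum p^3\chi\psi=0$.

Since $(\chi\psi)^{(4)}\in\ka\ga\chi\psi+C^1$, induction gives $\sum p^n\chi\psi=0$ for all $n\ge3$. The first claim follows from the invertibility of Vandermonde matrices.

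Now suppose that the sources are linear, and sum over one wavenumber only. Put $Y=\sum\chi\psi'=-\sum\chi'\psi$ and $Z=(\beta^2-p^2)\sum\phi\psi$. By \eqref{eq:table} and \eqref{eq:table2}, the fifth derivative of $\sum\chi\psi=0$ yields $9Y+Z=0$. Likewise, $Y^{(4)}\in5\ka\ga Y+C^1$ and $Z^{(4)}\in-\ka\ga Z+C^1$, so that $45Y-Z=0$. Hence $Y=0$.
\end{proof}

We next show that the factors in these products cannot vanish by accident.

\begin{Lem}\label{lem:factors}
Let $\psi\ne0$ solve \eqref{eq:OS} with $G=0$ and wavenumber $a\neq0$.
\begin{enumerate}
\item[(a)] Suppose that $a=1$ and $\psi_1=\psi$, and that $\psi_j$ has wavenumber $j$ and source $\sum_{k+l=j}\cN(\psi_k,\psi_l)$ for $2\le j<m$. Then no $\psi_j$ vanishes on an interval.
\item[(b)] Let $\hat\phi$ solve \eqref{eq:adj} with $p\ne0$ and $\hat\chi=0$. If its source is linear, then $\hat\phi=0$. Suppose instead that its source is a nonzero multiple of $\cN^t(\psi,\phi)$, where $\phi$ either is smooth with index $b\ne0$, or solves \eqref{eq:adj} with $G^*=0$ and index $b=-a$. Then $\chi=0$.
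\end{enumerate}
\end{Lem}

\begin{proof}
By uniqueness for ordinary differential equations, $\psi$ vanishes on no interval.

(a) Suppose that $j\ge2$ and that $\psi_j$ vanishes on an interval. Then so does its source, whose derivative lies in $-\ga\sum kl\,\psi_k\psi_l+C^1$. Here and below, sums run over $k+l=j$. Thus $Y_n:=\sum(kl)^n\psi_k\psi_l$ vanishes for $n=1$.

Suppose that $Y_n=0$. By symmetry, $\sum(kl)^nk\,\psi_k\psi_l=\frac j2Y_n=0$, so the term in $\ga'$ drops out of $Y_n^{(5)}$. The rule \eqref{eq:rule} then gives $\sum(kl)^n(k+5l)\psi_k'\psi_l\in C^4$. Three more derivatives give
\[
0=\sum(kl)^nk(k+5l)\psi_k\psi_l=\tfrac{j^2}2Y_n+4Y_{n+1}.
\]
Hence all the $Y_n$ vanish. Since $kl$ determines the pair $\{k,l\}$, we obtain $\psi_1\psi_{j-1}=0$. The claim follows by induction on $j$.

(b) We have $\hat\phi=Ce^{\beta\xi}$. By \eqref{eq:adj}, its source equals $ip(p^2-\beta^2)Ce^{\beta\xi}\Om$ plus a smooth function. A linear source is $C^3$, which forces $C=0$.

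If $\phi$ is smooth, \eqref{eq:Nt} gives $\cN^t(\psi,\phi)''\in2ab\,\ga\chi\psi+C^1$. By \eqref{eq:rule}, $\chi\psi$ is smooth. On an interval where $\chi\ne0$, the function $\psi$ would then be smooth, and so zero by \eqref{eq:table} and \eqref{eq:rule}. Hence $\chi=0$.

In the last case, the bracket in \eqref{eq:Nt} is $bY$, where $Y=2\chi\psi''-\chi'\psi'-\chi''\psi$. Put $\ka=ib\varrho$, and note that \eqref{eq:table} applies to $\psi$ with $-\ka$. We find
\[
Y''\in C^1,\qquad Y'''\in-6\ka\ga\,\chi\psi'+\cE .
\]
The omitted terms of \eqref{eq:Nt} are $C^3$, with third derivatives in $\cE$. So the source is $C^3$, which forces $C=0$, and the source vanishes. The second relation now gives $\chi\psi'\in C^4$. Three more derivatives give $\chi\psi=0$, and hence $\chi=0$.
\end{proof}

As a consequence, any one or two eigenvalues can be moved freely.

\begin{Lem}\label{lem:two}
Let $E$ be an invariant subspace of $L$ of dimension one or two, with a basis of fields $v_j$ of positive wavenumbers. Let each $v_j^*$ have the corresponding index and be annihilated by some $(L^t+\la_j)^2$. Then \eqref{eq:stat} implies that all $v_j^*=0$.
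\end{Lem}

\begin{proof}
We begin with a unique continuation property. An eigenvector of $L$ or $L^t$ of nonzero wavenumber cannot be irrotational over a subinterval of $I$. Indeed, \eqref{eq:OS} would give $\psi=0$ there. Similarly, \eqref{eq:adj} would give $\chi=0$, and then $\phi=0$ by Lemma~\ref{lem:factors}(b). In either case the eigenvector would vanish everywhere.

Now let $v$ have nonzero wavenumber, satisfy $(L+\la)(L+\la')v=0$, and vanish over a subinterval. Then $(L+\la')v$ is irrotational there, so it is zero. Thus $v=0$ by uniqueness for \eqref{eq:OS}. The same holds for $L^t$.

It follows that no $\psi_j$ vanishes on an interval. If the two wavenumbers agree, neither does the Wronskian of $\psi_1$ and $\psi_2$. Lemma~\ref{lem:separate} therefore gives $\chi_j=0$ on $I$. By Lemma~\ref{lem:factors}(b), $\phi_j=0$ on $I$, and so $v_j^*=0$.
\end{proof}

In particular, let $E$ be a spectral subspace of dimension $d\le2$ within one positive wavenumber. As the profile varies, $L|_E$ continues to a complex $d\times d$ matrix. By Lemma~\ref{lem:two}, this matrix is a submersive function of the profile, already along a finite-dimensional space of smooth variations. Hence \emph{every nearby matrix is attained by a small smooth change of the profile}.

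\subsection{A double neutral eigenvalue}
We start on the flat cylinder.

\begin{Lem}\label{lem:flat}
Let $\beta=0$. There are $\om>0$ and a continuous family of rough profiles $\Om_z$, defined for small $z\in\mathbb C$ and supported in a fixed interval $I_0$, with the following properties. On positive wavenumbers, the only spectrum of $L_{\Om_0}$ in $\{\Re\la\le0\}$ is a simple eigenvalue $-i\om$ of wavenumber $1$. For $L_{\Om_z}$, this eigenvalue becomes $-i\om+z$.
\end{Lem}

\begin{proof}
\emph{An unstable profile.} On wavenumber $1$, we have $DB(U)v=P(i\Om v)+P(\Om'v_\xi\,\partial_\vartheta)$. The first term is a bounded skew-adjoint operator $K_1$, and the second is a compact operator $K_2$. Both depend continuously on $\Om\in H^1$.

Take Rayleigh's jet $\Om=(1-|\xi|)_+$ \cite{Rayleigh}. The fields with $D\psi=x_0\delta_0+x_1(\delta_1+\delta_{-1})$ form an invariant plane of $DB(U)$, on which it acts as
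\[
i\begin{pmatrix}0&-2\mathrm e^{-1}\\ \frac12\mathrm e^{-1}&\frac12(1+\mathrm e^{-2})\end{pmatrix}.
\]
The real matrix has nonreal eigenvalues, because $1+\mathrm e^{-2}<4\mathrm e^{-1}$. So $DB(U)$ has an eigenvalue with negative real part, and this persists when $\Om$ is mollified.

Viscosity is added as in \cite{ABC}. As $\delta\downarrow0$, the resolvents $(K_1+\delta A-\la)^{-1}$ are bounded by $1/|\Re\la|$ and converge strongly in $\{\Re\la<0\}$. Their products with $K_2$ therefore converge in norm, locally uniformly. By the operator Rouch\'e theorem \cite{GS}, the unstable eigenvalue persists for small $\delta$. Hence $L_{\Om_\infty}$ is unstable for a large multiple $\Om_\infty$ of the mollified jet.

\emph{A generic first crossing.} Consider the paths $\Om+\mu\Om_\infty$, where $\Om$ ranges over a small rough profile plus a small ball of $C^3$ functions supported in $I_0$. We use the following form of the Sard--Smale theorem \cite{Smale,Uhlenbeck}. Let $\Phi(x,\Om)$ be a $C^1$ map between separable Banach spaces that is Fredholm in $x$ of index at most $0$. If its full derivative is onto at every zero, then for generic $\Om$ its $x$-derivative is onto at every zero.

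We apply this to $x=(v,\om,\mu)$ and $\Phi=((L+i\om)v,\langle v,\eta\rangle-1)$, on each positive wavenumber and for $\eta$ in a countable dense set. The real index is $0$. A nonzero functional annihilating the range of the full derivative would give an eigenvector $v^*$ of $L^t$ satisfying \eqref{eq:stat}, which Lemma~\ref{lem:two} forbids. So, for generic $\Om$, the cokernel of $L+i\om$ at each zero is spanned over $\mathbb R$ by $iv$ and $(\partial_\mu L)v$. Thus every imaginary eigenvalue is algebraically simple within its wavenumber.

The analogous system for two eigenpairs, with distinct $(p,\om)$ and the same $\mu$, has index $-1$. By Lemma~\ref{lem:two} again, it generically has no solutions.

At $\mu=0$ the spectrum is stable by the energy estimate, and at $\mu=1$ it is unstable. The energy estimate also keeps large wavenumbers stable along the path. At the first loss of stability there is thus exactly one imaginary eigenvalue on positive wavenumbers. It is simple, and has some wavenumber $k$. Restricting to multiples of $k$ and rescaling $(\xi,\vartheta)$, we may take $k=1$.

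By the consequence of Lemma~\ref{lem:two}, we can move this eigenvalue away from $0$ along the imaginary axis, and then construct $\Om_z$. Replacing $\Om$ by $-\Om$ conjugates the eigenvalues, so we may take $\om>0$.
\end{proof}

We now place two distant copies of this flow in a large disk.

\begin{Lem}\label{lem:double}
For large $N$, there is a rough profile in the disk with the following property. On nonnegative wavenumbers, the only spectrum of $L$ in $\{\Re\la\le0\}$ is the eigenvalue $-i\om$. It has wavenumber $1$ and consists of a single Jordan block of size two.
\end{Lem}

\begin{proof}
Take the profile $\Om_{z_1}(\xi)+\Om_{z_2}(\xi-\sqrt N)$. As $N\to\infty$, $\varrho\to1$ locally uniformly around each of the two supports. Applying the Fourier transform to $e^{-\beta\xi}\psi$, we find for $p\ge1$ that
\begin{equation}\label{est:coercive}
\|v\|^2=2\pi\int\varrho^{-1}|D\psi|^2\,d\xi\ge c\int\varrho^{-1}\big(|\psi''|^2+p^2|\psi'|^2+p^4|\psi|^2\big)\,d\xi ,
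\end{equation}
uniformly in $N$. The energy estimate then shows that all wavenumbers above a fixed bound are stable. On the remaining ones, $DB(U)$ is uniformly bounded. Hence so are the eigenvalues with $\Re\la\le0$.

Fix such a wavenumber. Let $\Pi v\in H^1(I_0)^2$ consist of the restrictions of $\psi$ to $I_0$ and $I_0+\sqrt N$. Then $DB(U)=\Pi^tK_N\Pi$, where $K_N$ converges in norm to the direct sum of the two flat operators. The eigenvalues of $L$ in the sector $\Sigma=\{\Re\la\le|\Im\la|\}$ are, with multiplicity, the characteristic values of
\[
I+\Pi(A-\la)^{-1}\Pi^tK_N .
\]

We claim that $\Pi(A-\la)^{-1}\Pi^t$ converges in norm to the direct sum of its two flat counterparts, locally uniformly in $\Sigma$. To see this, take convergent $\la_N\in\Sigma$ and weakly convergent sources. The solutions are bounded in $V$, because $A-\la$ is uniformly coercive on $\Sigma$. By \eqref{est:coercive}, their local weak limits around either support belong to $H^2(\mathbb R)$. Each limit solves the flat problem with only the source on that support, and this problem has a unique $H^2$ solution. Rellich's theorem makes the convergence strong in $H^1(I_0)^2$, which proves the claim.

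By \cite{GS}, for $(z_1,z_2)$ in a small closed bidisk and large $N$, all eigenvalues on positive wavenumbers are stable except possibly two. These two, $\la_1$ and $\la_2$, have wavenumber $1$. The sum and the product of the numbers $\la_j+i\om$ converge uniformly to $z_1+z_2$ and $z_1z_2$.

The map $(z_1,z_2)\mapsto(z_1+z_2,z_1z_2)$ has degree $2$ at its only zero. Hence $\la_1=\la_2=-i\om$ for some $(z_1,z_2)$. If this double eigenvalue is semisimple, the consequence of Lemma~\ref{lem:two} lets us perturb it into a Jordan block.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:profile}}
\emph{The residue of the Landau coefficient.} At the profile of Lemma~\ref{lem:double}, consider the system
\begin{equation}\label{eq:EP}
\begin{gathered}
(L+i\om)e=0,\qquad(L+i\om)\tilde e=e,\qquad Av_0=-DB(e)\bar e,\\
(L+2i\om)v_2=-B(e,e),\qquad(L+i\om)v_3=\rho\,\tilde e-\mathfrak n,
\end{gathered}
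\end{equation}
with $\mathfrak n$ as in \eqref{def:landau}. Here $e$, $\tilde e$ and $v_3$ have wavenumber $1$. Since the Jordan block has size two, $\tilde e$ spans the cokernel of $L+i\om$. So the system has a solution with $e\ne0$ and $\rho=\langle\mathfrak n,e^*\rangle/\langle\tilde e,e^*\rangle$.

Regard the five fields, $\rho\in\mathbb C$, $\om\in\mathbb R$ and $\Om$ as unknowns. We claim that the five equations, together with the function $\Im\rho$, form a submersion at this solution, with only smooth variations of $\Om$ allowed.

The range of the derivative is closed and has finite codimension. Let a functional annihilate it. Denote its components by $v_1^*,\tilde v_1^*,v_0^*,v_2^*,v_3^*$, one for each equation, and by a real multiplier of $\Im\rho$. Varying $\Om$ gives \eqref{eq:stat}. Varying the fields gives equations of the form \eqref{eq:adj}. In particular, $\phi_3$ has no source, and the source of $\phi_2$ is a nonzero multiple of $\cN^t(\bar\psi_1,\phi_3)$, where $\psi_1$ is the stream function of $e$.

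Only one pair has wavenumber $2$, so Lemma~\ref{lem:separate} gives $\chi_2\psi_2=0$. By Lemma~\ref{lem:factors}(a), $\chi_2=0$. By Lemma~\ref{lem:factors}(b), first $\chi_3=0$ and then $\phi_3=0$ on $I$. Thus $v_3^*=0$. Varying $\rho$, $v_0$ and $v_2$ now shows that the multiplier of $\Im\rho$ vanishes and that $v_0^*=v_2^*=0$. Finally, $v_1^*$ and $\tilde v_1^*$ are annihilated by $(L^t+i\om)^2$, so they vanish by Lemma~\ref{lem:two}.

This proves the claim. After a small smooth change of the profile, we may therefore assume that \eqref{eq:EP} holds with $\Im\rho\ne0$.

\emph{A supercritical bifurcation.} By the consequence of Lemma~\ref{lem:two}, we can split the block into the eigenvalues $-i\om$ and $-i\om+\delta$, for any small $\delta\in\mathbb C$. If $\Re\delta>0$, the new profile satisfies (H).

Let $e_\delta$ and $e_\delta'$ be the two eigenvectors, normalized by the same linear functional. As $\delta\to0$, the quotient $(e_\delta'-e_\delta)/\delta$ tends to $\tilde e$ modulo $e$. The eigenvector of $L^t$ for $-i\om$ annihilates $e_\delta'$. Hence \eqref{def:landau} gives $\delta\ell\to-\rho$.

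Since $\Im\rho\neq0$, there is a ray in $\{\Re\delta>0\}$ on which $\Re(-\rho/\delta)>0$. A small $\delta$ on this ray gives a rough profile satisfying (H) and $\Re\ell>0$. By Lemma~\ref{lem:two}, there is a smooth $\Om_1$ with $\Re\la'(0)\ne0$.

\emph{The resonant harmonics.} Work in the Banach space of profiles supported in a fixed large interval. Near the profile just found, condition (H) defines an analytic hypersurface $\mathcal H$. It is a graph in the direction $\Om_1$ over a ball of a closed hyperplane. We take the ball so small that $\Re\ell>0$ and $\Re\la'(0)\ne0$ throughout $\mathcal H$. With $e$ normalized by a fixed functional, each $T_\theta$ is analytic on $\mathcal H$.

Suppose that $T_\theta\equiv0$ on $\mathcal H$ for some $\theta$ resonant of order $m$. The equations in \eqref{def:T}, with unknowns $e_1,\dots,e_{m-1}$, $\om$ and $\Om$, form a submersion, and $\Re T_\theta$ vanishes on their zero set. At our rough profile there are therefore Lagrange multipliers $v_1^*,\dots,v_{m-1}^*$. They satisfy \eqref{eq:stat} and equations of the form \eqref{eq:adj}, because
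\[
T_\theta=2\pi\int h\sum_{a+b=m}\cN(\psi_a,\psi_b)\,d\xi,\qquad h=e^{m\xi}.
\]
The source of $\phi_{m-1}$ is a nonzero multiple of $\cN^t(\psi_1,h)$. Lemmas~\ref{lem:separate} and~\ref{lem:factors}(a) give $\chi_{m-1}=0$. Lemma~\ref{lem:factors}(b) then gives $h'-\beta h=0$, which is false. Thus no $T_\theta$ vanishes identically.

The smooth profiles in $\mathcal H$ are those lying over the smooth points of the ball. These points are dense in the ball and form a convex open subset of a Fr\'echet space. If $T_\theta$ vanished on a nonempty open part of this subset, it would vanish on all of it by analyticity along lines, and then on $\mathcal H$ by density. So each $T_\theta$ has a nowhere dense zero set there. Baire's theorem provides a smooth $\Om\in\mathcal H$ at which none of the countably many $T_\theta$ vanishes. \qed

\begin{Rmk}
The set $\mathcal T$ can be chosen so that $\|u^n\|_{H^s}\to\infty$ for every $s>1/2$. Indeed, at a resonance the $m$th harmonic of $X_\theta$ is an $H^1$ field with nonzero trace. For $1/2<s\le1$, the proof of Theorem~\ref{thm:main} therefore applies with $H^s_0\cap H$ in place of $V$. One then intersects the resulting sets over rational $s$.
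\end{Rmk}

\begin{Rmk}
The set $\mathcal O$ is open among the symmetric data, and $\mathcal T$ is large in the sense of category. We make no claim about the Lebesgue measure of $\mathcal T$ or about the rate in \eqref{eq:main}. Since the slip is carried by a harmonic of order at least $\pi/\theta$, the growth may take a very long time to become visible.
\end{Rmk}

\end{document}
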